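\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}

\title[Limit linear series beyond pseudocompact type]{Limit linear series beyond pseudocompact type and the failure of the smoothing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
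Osserman defined limit linear series on arbitrary nodal curves, and proved the Eisenbud--Harris dimension bound and smoothing theorem for curves of pseudocompact type. We show that both statements fail on every nodal curve with smooth components which is not of pseudocompact type. For all $r\ge1$ and all large $d$, the space of limit $\mathfrak g^r_d$'s on such a curve has an open subset of dimension $\rho-(r+1)(r-2)/2$ containing no smoothable point. We also give an example in which the entire space has dimension $\rho$ and the general point of one component is not smoothable. This example yields a convex lattice configuration whose linked Grassmannian is not flat.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linear series from degenerations}
Many linear series on smooth curves are constructed by first letting the curve break into pieces. The method needs a description of the candidate limits on the broken curve, and a theorem telling when a candidate is an actual limit.

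For curves of compact type, both were supplied by Eisenbud and Harris \cite{EH86}. Their limit $\mathfrak g^r_d$'s move in families of dimension at least
\[
\rho=g+(r+1)(d-r-g),
\]
and a refined one is smoothable if its family has dimension exactly $\rho$. Other curves have been approached in several ways, see for instance \cite{EM02,AB15}. Osserman \cite{Oss19} gave a definition of limit linear series on any nodal curve, together with a moduli space and a specialization theorem.

Let $X$ be a regular one-parameter smoothing of a nodal curve $X_0$ with smooth components. For a multidegree $w$ of total degree $d$, we write $G^r_w(X_0)$ for Osserman's moduli space; the definitions are recalled in Section~\ref{sec:lls}. The curve $X_0$ is of \emph{pseudocompact type} if its dual graph has no cycle of length at least three.

\begin{thm}[{Osserman \cite[Theorems 1.1 and 6.1]{Oss19}}]\label{thm:oss}
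If $X_0$ is of pseudocompact type, then every component of $G^r_w(X_0)$ has dimension at least $\rho$, and every point at which $G^r_w(X_0)$ has dimension $\rho$ is smoothable. In particular, if $\dim G^r_w(X_0)=\rho$, then all limit linear series are smoothable.
\end{thm}

See \cite{Oss16,He19} for applications. It has remained open whether the hypothesis on $X_0$ can be removed. The furthest results we know are due to He and Zhang. In \cite{HZ1} they prove a smoothing criterion for arbitrary nodal curves, which requires certain \emph{linked Grassmannians} to be irreducible and a forgetful map to be surjective. They obtain from this smoothing theorems for particular multidegrees on cyclic curves \cite{HZ1} and on curves with complete dual graph \cite{HZ2}. The prospect of a general smoothing theorem is raised in the introduction of \cite{HZ2}.

\subsection{Main results}

\subsubsection{The converse of Osserman's theorem}
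We show that the hypothesis cannot be removed for a single curve. No assumption is made on the characteristic, or on the genera and moduli of the components. In particular, $X_0$ may be stable with general components.

\begin{thm}[See Theorem~\ref{thm:general}]\label{thm:A}
Suppose that $X_0$ is not of pseudocompact type, and let $r\ge1$. For every multidegree $w$ of sufficiently large total degree, $G^r_w(X_0)$ has a nonempty irreducible open subset of dimension
\[
\rho-\frac{(r+1)(r-2)}2,
\]
all of whose points are refined and not smoothable.
\end{thm}

For $r=2$ this dimension is exactly $\rho$, and for $r\ge3$ it is smaller than $\rho$. Together with Theorem~\ref{thm:oss}, this settles the question.

\begin{cor}\label{cor:tfae}
The following are equivalent.
\begin{enumerate}
\item[(a)] The curve $X_0$ is of pseudocompact type.
\item[(b)] For all $r$ and $w$, every component of $G^r_w(X_0)$ has dimension at least $\rho$.
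\item[(c)] For all $r$ and $w$, every point at which $G^r_w(X_0)$ has dimension $\rho$ is smoothable.
\end{enumerate}
\end{cor}

\subsubsection{A moduli space of the expected dimension}
One might still hope for the last assertion of Theorem~\ref{thm:oss}, whose hypothesis concerns the whole moduli space. It fails already for pencils in genus one.

\begin{thm}[See Theorem~\ref{thm:square} and Corollary~\ref{cor:LG}]\label{thm:B}
Let $X_0$ be a cycle of four rational curves, and let $w=(2,0,2,0)$.
\begin{enumerate}
\item[(a)] We have $\dim G^1_w(X_0)=\rho=5$, and there is a five-dimensional component whose general point is not smoothable.
\item[(b)] The twists of a line bundle of multidegree $w$ on $X$ define a convex configuration of lattices in a four-dimensional space, whose linked Grassmannian of planes is not flat.
\end{enumerate}
\end{thm}

Linked Grassmannians of convex configurations are known to be flat for lines \cite{Fal01}, for simplices \cite{Gor01}, and for the configurations treated in \cite{HZ1,HZ2}. Part (b) limits how far these results can extend. Non-flatness was known for Osserman's more general pre-linked Grassmannians; see the discussion in \cite[Section~1]{HZ1}.

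\subsection{Outline of the argument}
Put $k=r+1$, and let $b$ be the first Betti number of the dual graph. In large degree, the tuples of linear series with prescribed complementary vanishing at the nodes form a family of dimension $\rho+k^2b$. So each loop of the graph ought to impose $k^2$ conditions.

\subsubsection{Conditions imposed by a loop}
Each node defines a flag in the series on each adjacent component. We prescribe the vanishing orders by means of a height function on the graph. Along a loop that rises once and falls once, Osserman's definition forces the two flags to agree at the lowest and at the highest vertex. It also forces $k$ monodromies to be trivial. This gives the expected $2\binom k2+k=k^2$ conditions.

In a block with at least three vertices, we can arrange for one loop to have three corners instead of two. For suitable vanishing orders, the flags must agree at all three corners, and no monodromy condition appears. This gives $3\binom k2$ conditions. The difference $\binom k2-k$ is the defect in Theorem~\ref{thm:A}.

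\subsubsection{The obstruction}
If a series is smoothable, the determinant of its generic fibre returns to itself after going around a loop. This gives one numerical and one multiplicative constraint. The series of Theorem~\ref{thm:A} violate the first, and those of Theorem~\ref{thm:B} violate the second.

\subsection{Directions for further work}

\subsubsection{Stronger definitions}
Our results concern Osserman's definition, and do not rule out a smoothing theorem for a more restrictive one. The constraints of Lemma~\ref{lem:det} are natural conditions to add. We do not know whether they suffice.

\subsubsection{The global hypothesis}
Theorem~\ref{thm:A} does not compute the dimension of the other components. It would be interesting to know which curves, besides the square, admit an example as in Theorem~\ref{thm:B}(a).

\subsection{How the paper is organized}
Section~\ref{sec:lls} restates the definition of limit linear series in a form suited to computation and proves the obstruction. Section~\ref{sec:general} treats arbitrary curves; its main result is Theorem~\ref{thm:general}. Section~\ref{sec:square} is devoted to the square and to linked Grassmannians.

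\section{Limit linear series on nodal curves}\label{sec:lls}

In this section we fix notation and collect the general facts needed later.

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $\Bbbk$. Let $X$ be a regular scheme, flat and projective over $R$, whose generic fibre is a smooth geometrically connected curve of genus $g$. We assume that the special fibre $X_0$ is nodal with smooth components. In the language of \cite{Oss19}, the chain structure is trivial and the enriched structure is induced by $X$. We always write $k=r+1$.

\subsection{Twists and their sections}
Let $\Gamma$ be the dual graph of $X_0$, with vertex set $\sV$, edge set $\sE$ and first Betti number $b$. The component $Z_v$ has genus $g_v$, so that $g=b+\sum g_v$. An oriented edge $e\colon u\to v$ determines a point $p_e$ on its tail component $Z_u$, and $\bar e$ denotes the reversed edge. We write the completed local ring of $X$ at this node as $R[[s_e,s_{\bar e}]]/(s_es_{\bar e}-\pi)$, where $s_e$ restricts to a uniformizer of $Z_u$ at $p_e$.

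Let $\cL$ be a line bundle of multidegree $w$ on $X_0$, and trivialize it formally at each node. Put $L_v=\cL|_{Z_v}$, and let $M_v$ be the space of rational sections of $L_v$ which are regular away from the nodes. For $f\in M_u$, we write $\ord_e f$ for its order at $p_e$ and $[f]_{e,m}$ for its coefficient of $s_e^m$.

For $\vp\colon\sV\to\bZ$, put $\cL_\vp=\cL\otimes\cO_X(\sum\vp(v)Z_v)|_{X_0}$. Multiplication by $\pi^{\vp(v)}$ identifies $\cL_\vp$ with $\cL$ on $Z_v$ away from the nodes. In this way $H^0(\cL_\vp)$ becomes the space of tuples $(f_v)\in\prod M_v$ such that, for every $e\colon u\to v$,
\begin{equation}\label{eq:glue}
\ord_e f_u\ge\vp(u)-\vp(v),\qquad [f_u]_{e,\vp(u)-\vp(v)}=[f_v]_{\bar e,\vp(v)-\vp(u)}.
\end{equation}
Adding a constant to $\vp$ does not change this space. For $\vp\le\psi$, the \emph{twisting map} $H^0(\cL_\vp)\to H^0(\cL_\psi)$ keeps $f_v$ if $\vp(v)=\psi(v)$, and replaces it by zero otherwise.

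\subsection{The rank conditions}
For each $v$, choose $\vp_v$ so that the multidegree of $\cL_{\vp_v}$ is \emph{concentrated} at $v$ in the sense of \cite[Section~2]{Oss19}. We use only two properties of this notion: a section of $\cL_{\vp_v}$ which vanishes on $Z_v$ is zero, and a multidegree which is zero away from $v$ is concentrated at $v$.

Osserman's map $H^0(\cL_\vp)\to H^0(Z_v,\cL_{\vp_v})$ sends $f$ to $f_v$ if $\vp-\vp_v$ attains its maximum at $v$, and is zero otherwise. So his definition reads as follows.

\begin{definition}[{\cite[Section~2]{Oss19}}]
A limit linear series consists of $\cL\in\Pic^w(X_0)$ and $k$-dimensional subspaces $V_v\subset H^0(Z_v,\cL_{\vp_v})\subset M_v$ such that, for every $\vp$, the space
\[
V'(\vp)=\{f\in H^0(\cL_\vp): f_v\in V_v\text{ whenever $\vp-\vp_v$ is maximal at $v$}\}
\]
has dimension at least $k$.
\end{definition}

The next lemma is a form of Osserman's result that the choice of the $\vp_v$ is immaterial. For any subspaces $V_v\subset M_v$, put $V(\vp)=H^0(\cL_\vp)\cap\prod V_v$.

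\begin{lem}\label{lem:def}
A line bundle $\cL$ and $k$-dimensional subspaces $V_v\subset M_v$ form a limit linear series if and only if $\dim V(\vp)\ge k$ for all $\vp$. In this case $V(\vp_v)\to V_v$ is bijective.
\end{lem}

\begin{proof}
Suppose that $\dim V(\vp)\ge k$ for all $\vp$. The injection $V(\vp_v)\to V_v$ is then bijective, so $V_v\subset H^0(Z_v,\cL_{\vp_v})$. Since $V(\vp)\subset V'(\vp)$, we have a limit linear series.

Conversely, take a limit linear series and a function $\vp$. If $\vp-\vp_v$ is maximal at $v$ for every $v$, then $V(\vp)=V'(\vp)$. Otherwise, choose $v$ outside the set $S$ on which $\vp-\vp_v$ is maximal, and put $\vp'=\vp-1_S$. The function $\vp'-\vp_v$ is still maximal on $S$. A section of $\cL_{\vp'}$ which dies in $\cL_\vp$ vanishes off $S$, and in particular on $Z_v$. Its image in $\cL_{\vp_v}$ is therefore zero, so it vanishes on $S$ too. Hence $H^0(\cL_{\vp'})\to H^0(\cL_\vp)$ is injective, and it maps $V(\vp')$ into $V(\vp)$.

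It remains to see that this process stops. All the spaces of sections are nonzero and the composite maps are injective, so there is a vertex $v_0$ at which the function is never lowered. A vertex $u$ is lowered only when $\vp(u)-\vp_v(u)\ge\vp(v_0)-\vp_v(v_0)$ for some $v$. The values thus stay bounded below.
\end{proof}

Only the topology of $G=G^r_w(X_0)$ will matter. The scheme $G$ is proper over $\Pic^w(X_0)$. So we may regard it as a closed subset of the bundle $\cA\to\Pic^w(X_0)$ of all tuples of $k$-dimensional subspaces $V_v\subset M_v$ with poles bounded by a fixed large integer. By Lemma~\ref{lem:def}, $G$ does not change when $w$ is replaced by a twist.

For a nonempty subgraph $H\subset\Gamma$ and an integer function $\vp$ on its vertices, let $V(\vp,H)$ be the space of tuples in $\prod_{v\in H}V_v$ which satisfy \eqref{eq:glue} at the edges of $H$. Let $\alpha_0(e)<\dots<\alpha_r(e)$ be the orders at $p_e$ of the nonzero elements of $V_u$, where $u$ is the tail of $e$.

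\begin{lem}\label{lem:local}
Every limit linear series satisfies $\dim V(\vp,H)\ge k$ for all $H$ and $\vp$. Moreover, $\alpha_j(e)+\alpha_{r-j}(\bar e)\ge0$ for all $e$ and $j$.
\end{lem}

\begin{proof}
Extend $\vp$ by $\vp(u)=N\operatorname{dist}(u,H)$ for $u\notin H$, with $N$ large. An edge leading from $u$ towards $H$ then forces $f_u=0$. Thus $V(\vp)$ embeds in $V(\vp,H)$.

Suppose that $\alpha_j(e)+\alpha_{r-j}(\bar e)<0$. Let $H$ be the single edge $e\colon u\to v$, and take $\vp(u)-\vp(v)=\alpha_j(e)$. The order conditions leave $k-j$ dimensions in $V_u$ and at most $j$ in $V_v$. The gluing condition is nontrivial, so $\dim V(\vp,H)<k$, a contradiction.
\end{proof}

A limit linear series is \emph{refined} if $\alpha_j(e)+\alpha_{r-j}(\bar e)=0$ for all $e$ and $j$.

\subsection{An obstruction to smoothing}
Let $R'$ be the ring of integers in a finite extension of the fraction field of $R$, and let $\widetilde\cL$ be a line bundle on $X_{R'}$ extending $\cL$. Let $W$ be a $k$-dimensional space of sections of $\widetilde\cL$ on the generic fibre. The elements of $W$ which are regular at the generic point of $Z_v$ form a lattice $\Lambda_v$, whose restriction to $Z_v$ is a $k$-dimensional subspace $V_v\subset M_v$. A limit linear series is \emph{smoothable} if it arises in this way.

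For a refined series and an edge $e\colon u\to v$, choose bases $(f_j)$ of $V_u$ and $(f_j')$ of $V_v$ with $\ord_ef_j=\alpha_j(e)=-\ord_{\bar e}f_j'$ and with equal leading coefficients. The isomorphism
\[
\delta_e\colon\det V_u\to\det V_v,\qquad f_0\wedge\dots\wedge f_r\mapsto f'_0\wedge\dots\wedge f'_r,
\]
does not depend on these bases. The following lemma is obtained by carrying the adapted basis argument of \cite[Section~2]{EH86} around a cycle.

\begin{lem}\label{lem:det}
If a refined limit linear series is smoothable, then for every oriented cycle $e_1,\dots,e_l$ of $\Gamma$ we have
\[
\sum_{i=1}^l\sum_{j=0}^r\alpha_j(e_i)=0\qquad\text{and}\qquad\delta_{e_l}\circ\dots\circ\delta_{e_1}=\mathrm{id}.
\]
\end{lem}

\begin{proof}
Normalize the valuation by $\nu(\pi)=1$, and fix $e\colon u\to v$. An element $F\in W$ has an expansion
\[
F=\sum_{n\in\bZ}c_ns_e^n=\sum_{n\in\bZ}c_n\pi^ns_{\bar e}^{-n}
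\]
at the node. Its valuations along $Z_u$ and $Z_v$ are $\min\nu(c_n)$ and $\min(\nu(c_n)+n)$ respectively.

Choose a basis $(F_j)$ of $\Lambda_u$ such that suitable multiples $F_j'$ of the $F_j$ form a basis of $\Lambda_v$. Let $f_j\in V_u$ and $f_j'\in V_v$ be their restrictions, and let $\beta_j$ be the valuation of $F_j$ along $Z_v$. Taking $n=\ord_ef_j$ above gives $\beta_j\le\ord_ef_j$. By symmetry, $-\beta_j\le\ord_{\bar e}f_j'$. The orders of a basis, arranged increasingly, are bounded termwise by the vanishing sequence. Hence
\[
\sum\beta_j\le\sum\ord_ef_j\le\sum\alpha_j(e),\qquad
-\sum\beta_j\le\sum\ord_{\bar e}f'_j\le-\sum\alpha_j(e),
\]
and equality holds throughout.

After reordering, $\beta_j=\ord_ef_j=-\ord_{\bar e}f'_j=\alpha_j(e)$, and we may take $F_j'=\pi^{-\beta_j}F_j$. The expansion shows that $f_j$ and $f_j'$ have the same leading coefficient. Therefore multiplication by $\pi^{-\sum\alpha_j(e)}$ maps $\det\Lambda_u$ isomorphically onto $\det\Lambda_v$, and reduces to $\delta_e$. Composing around the cycle gives both assertions.
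\end{proof}

\section{Curves not of pseudocompact type}\label{sec:general}

In this section we construct the open subset of Theorem~\ref{thm:A}. We fix $r\ge1$ and assume that $X_0$ is not of pseudocompact type.

\subsection{Heights and vanishing sequences}
A \emph{block} of $\Gamma$ is a maximal connected subgraph which has no cut vertex of its own. Every edge and every cycle lies in a unique block. By assumption, some block $B^*$ has at least three vertices.

By the $st$-numbering theorem \cite{LEC67}, the vertices of each block can be numbered $v_1,\dots,v_n$ so that $v_1$ is adjacent to $v_n$, and each $v_i$ with $1<i<n$ has both a neighbour of smaller index and a neighbour of larger index. Fix such numberings. In the block $B^*$, put
\[
P=\{v_1,\dots,v_{n-2}\},\qquad x=v_{n-1},\qquad y=v_n,\qquad h_0=8n.
\]
The vertices $x$ and $y$ are adjacent. We call the edges between them \emph{special}, and all other edges of $\Gamma$ \emph{ordinary}.

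Choose a multiple $Q$ of $24$ with $Q>6kh_0$. On each block define a height function by $h(v_i)=8(i-1)$, except that $h(x)=h(y)=Q$ on $B^*$. An ordinary oriented edge is \emph{ascending} or \emph{descending} according to the heights in its block. Every maximal descending path in a block ends at $v_1$. Every maximal ascending path ends at $v_n$ if the block is not $B^*$, and at $x$ or $y$ if it is $B^*$.

We call an oriented edge \emph{positive} if it is ascending, and \emph{negative} if it is descending or special. Two oriented edges are \emph{companions} if they have the same tail and lie in the same block.

Let $a_0(e)<\dots<a_r(e)$ be the following integers, for $0\le j\le r$, arranged increasingly:
\[
j(h(v)-h(u))\quad\text{for ordinary }e\colon u\to v,\qquad
jQ-Q/3\quad\text{for special }e\colon x\to y.
\]
For special $e\colon y\to x$ we take the negatives of the latter. Then $a_j(e)+a_{r-j}(\bar e)=0$, and $a_j(e)=a_0(e)+jq_e$ for a positive integer $q_e=q_{\bar e}$.

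The multidegrees of the twists of $\cO_{X_0}$ form a subgroup of finite index among the multidegrees of total degree zero. So if $d$ is large, we may replace $w$ by a twist and assume that
\begin{equation}\label{eq:large}
w(v)\ge2g_v-1+\sum_{e\text{ with tail }v}(a_r(e)+1)\qquad\text{for all }v.
\end{equation}

\subsection{The locus $U$ and its dimension}
For a point of $\cA$ and an edge $e$ with tail $u$, put $F_e^j=\{f\in V_u:\ord_ef\ge a_j(e)\}$ for $0\le j\le r$. We also set $F_e^j=V_u$ for $j<0$ and $F_e^j=0$ for $j>r$. Let $\cA^\circ\subset\cA$ be the open subset on which:
\begin{enumerate}
\item[(O1)] $\alpha_j(e)\le a_j(e)$ for all $e$ and $j$;
\item[(O2)] $F_e^j\cap F_{e'}^{k-j}=0$ for $1\le j\le r$, whenever $e,e'$ are companions of opposite signs.
\end{enumerate}
Consider the following further conditions:
\begin{enumerate}
\item[(U1)] $\alpha_j(e)=a_j(e)$ for all $e$ and $j$, so that $F_e$ is a complete flag;
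\item[(U2)] $F_e=F_{e'}$ whenever $e,e'$ are companions of the same sign.
\end{enumerate}

Suppose that they hold, and fix a block. At each of its vertices we have either one flag or two opposite flags. So $V_v$ has an \emph{adapted basis} $f_{v,0},\dots,f_{v,r}$, in which $\ord_ef_{v,j}$ equals $a_j(e)$ for the positive edges $e$ of the block with tail $v$, and $a_{r-j}(e)$ for the negative ones. Explicitly,
\begin{equation}\label{eq:orders}
\begin{aligned}
\ord_ef_{u,j}&=j(h(v)-h(u))=-\ord_{\bar e}f_{v,j}&&\text{for ordinary }e\colon u\to v,\\
\ord_ef_{x,r-j}&=jQ-Q/3=-\ord_{\bar e}f_{y,j}&&\text{for special }e\colon x\to y.
\end{aligned}
\end{equation}
In either case, let $\lambda_j(e)\in\Bbbk^\times$ be the ratio of the leading coefficients of the two sections. The last condition does not depend on the adapted bases:
\begin{enumerate}
\item[(U3)] for each $j$, the product of the $\lambda_j(e)$ around any cycle of ordinary edges is $1$, and $\lambda_j(e)$ is the same for all special edges $e\colon x\to y$.
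\end{enumerate}
Let $U\subset\cA^\circ$ be the locus defined by (U1)--(U3).

\begin{prop}\label{prop:dim}
The locus $U$ is nonempty and irreducible, of dimension $\rho-\binom k2+k$.
\end{prop}

\begin{proof}
We work over a small open subset of $\Pic^w(X_0)$, on which a Poincar\'e bundle is trivialized to high order at the nodes. Put $H_v=H^0(Z_v,L_v(-\sum a_0(e)p_e))$, the sum being over the edges with tail $v$. By \eqref{eq:large} and Riemann--Roch,
\[
\sum_v\dim H_v=d+r\sum_{e\in\sE}q_e+|\sV|-\sum_vg_v.
\]
By \eqref{eq:large} again, the coefficients of all orders from $a_0(e)$ to $a_r(e)$, at all the points $p_e\in Z_v$, are linearly independent functionals on $H_v$.

A subspace $V_v\subset H_v$ with an ordered basis is given by a map $\Bbbk^k\to H_v$. Its coefficients form one matrix $J_e$ of size $(rq_e+1)\times k$ for each edge $e$ with tail $v$. The space of all such maps is a vector bundle over the product of the base with the space of matrices $(J_e)$, and all our conditions involve only these matrices.

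Condition (U1) says that the rows of $J_e$ of orders $a_0(e),\dots,a_r(e)$ form an invertible matrix $T_e$, and that each row of order strictly between $a_j(e)$ and $a_{j+1}(e)$ is a combination of the first $j+1$ rows of $T_e$. The matrices $J_e$ satisfying this form a vector bundle over $\GL_k$, of codimension $(q_e-1)\binom k2$. After forgetting the bases, (U1) thus defines an irreducible variety of dimension
\[
g+k\sum_v\dim H_v-k^2|\sV|-2\binom k2\sum_{e\in\sE}(q_e-1)=\rho+k^2b.
\]

The remaining conditions involve only the $T_e$, and $T_e\mapsto F_e$ is the projection from $\GL_k$ to the flag variety. Sort the oriented edges into classes of companions of the same sign. A block with $n$ vertices has $2n-2$ classes, except that $B^*$ has $2n-3$. The number of oriented edges therefore exceeds the number of classes by $2b+1$. So (U2) and (O2) define a nonempty irreducible locus of codimension $(2b+1)\binom k2$.

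Finally, choose a spanning tree consisting of ordinary edges, and one special edge. For each of the other $b-1$ edges $e$, condition (U3) prescribes the $k$ numbers $\lambda_j(e)$. These can be adjusted freely and uniquely by rescaling the rows of $T_e$, which affects neither the flags nor the other edges. The previous locus is thus the product of the solution set with a torus of dimension $k(b-1)$. Hence $U$ is nonempty and irreducible, and
\[
\dim U=\rho+k^2b-(2b+1)\binom k2-k(b-1)=\rho-\binom k2+k.\qedhere
\]
\end{proof}

\subsection{Construction of sections}

\begin{prop}\label{prop:suff}
Every point of $U$ is a limit linear series.
\end{prop}

\begin{proof}
Fix $\vp$. If two subgraphs $H_1,H_2$ meet in a single vertex $v$, then $V(\vp,H_1\cup H_2)$ is the fibre product of $V(\vp,H_1)$ and $V(\vp,H_2)$ over the $k$-dimensional space $V_v$. By Lemma~\ref{lem:def}, it therefore suffices to show that $\dim V(\vp,B)\ge k$ for each block $B$.

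By (U3), we may scale the adapted bases on $B$ so that $\lambda_j(e)=1$ for all ordinary edges. Put $\Phi_j=\vp+jh$. The \emph{excess} of $f\in V_u$ at $e\colon u\to v$ is $\ord_ef-\vp(u)+\vp(v)$. By \eqref{eq:orders}, the excess of $f_{u,j}$ at an ordinary edge is $\Phi_j(v)-\Phi_j(u)$.

For a set $T$ of vertices of $B$, let $\sigma_j(T)$ be the tuple equal to $f_{v,j}$ at the vertices where $\Phi_j|_T$ is minimal, and to zero elsewhere. It satisfies \eqref{eq:glue} at all ordinary edges inside $T$. If $B\ne B^*$, then $\sigma_0(B),\dots,\sigma_r(B)$ are the required $k$ sections.

Now let $B=B^*$. We divide its vertices into three \emph{parts} $P$, $x$, $y$, and consider the linearly independent tuples
\[
\sigma_{P,j}=\sigma_j(P),\qquad\sigma_{x,j}=f_{x,r-j},\qquad\sigma_{y,j}=f_{y,r-j},
\]
each extended by zero. Put $\mu_j=\min_P\Phi_j$, so that $0\le\mu_{j+1}-\mu_j\le h_0$. For each ordered pair of distinct parts, define a strictly increasing sequence by
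\begin{align*}
s_j(P,x)&=\vp(x)+jQ-\mu_j,& s_j(x,y)&=jQ-Q/3+\vp(y)-\vp(x),\\
s_j(P,y)&=\vp(y)+jQ-\mu_j,& s_j(A',A)&=-s_{r-j}(A,A').
\end{align*}
By \eqref{eq:orders} and (U3), these have two properties.
\begin{enumerate}
\item[(i)] At every edge from $A$ to $A'$, the excess of $\sigma_{A,j}$ is at least $s_j(A,A')$.
\item[(ii)] If $s_j(A,A')=0$, then $\sigma_{A,j}+\lambda\sigma_{A',r-j}$ satisfies \eqref{eq:glue} at all edges between $A$ and $A'$, for some $\lambda\ne0$.
\end{enumerate}
For (ii) with $A=P$, note that $\sigma_{A',r-j}$ has excess zero towards the vertices in the support of $\sigma_{P,j}$, and positive excess towards the other vertices of $P$.

Put $\ell(A,A')=j$ if $s_j(A,A')=0$, and $\ell(A,A')=j+\frac12$ if $s_j(A,A')<0<s_{j+1}(A,A')$. Here $s_{-1}=-\infty$ and $s_{r+1}=+\infty$. Then $\ell(A,A')+\ell(A',A)=r$. Let $\ell(A)=\max_{A'}\ell(A,A')$. By (i), we have $\sigma_{A,j}\in V(\vp,B)$ for $\ell(A)<j\le r$. This gives $N_A=r-\lfloor\ell(A)\rfloor$ sections for each part $A$. Draw an arrow $A\to A'$ whenever $\ell(A,A')=\ell(A)$.

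\emph{Case 1: the arrows contain a directed triangle.} We have
\begin{align*}
s_i(P,x)+s_j(x,y)+s_l(y,P)&=(i+j+l-r)Q-Q/3+\mu_{r-l}-\mu_i,\\
s_i(P,y)+s_j(y,x)+s_l(x,P)&=(i+j+l-2r)Q+Q/3+\mu_{r-l}-\mu_i.
\end{align*}
Both sums are positive if $i+j+l\ge2r$, because $|\mu_{r-l}-\mu_i|\le rh_0<Q/3$. Suppose that $\sum_AN_A\le r$. Then the three indices $r-N_A$ lie in $[0,r]$ and add up to at least $2r$. But $s_{r-N_A}(A,A')\le0$ along each arrow of the triangle, a contradiction. So we have at least $k$ sections.

\emph{Case 2: there is no directed triangle.} Let $S$ be a strongly connected component of the arrows from which no arrow leaves. It has at least two elements, and its arrows form a path with each step doubled. For $A\rightleftarrows A'$ in $S$ we have $\ell(A)+\ell(A')=r$. If these two numbers are not integers, then $N_A+N_{A'}=k$.

Otherwise $N_A+N_{A'}=r$, and $\ell$ is an integer on all of $S$. For $C\in S$, the number $s_{\ell(C)}(C,C')$ is zero if $C\to C'$ is an arrow, and positive if not. Applying (ii) along the path, and (i) elsewhere, we find a nonzero combination of the $\sigma_{C,\ell(C)}$, $C\in S$, in $V(\vp,B)$. It is independent of the $r$ sections already found.
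\end{proof}

\subsection{Openness}

\begin{prop}\label{prop:nec}
Every limit linear series in $\cA^\circ$ lies in $U$.
\end{prop}

\begin{proof}
Condition (U1) follows from (O1) and the last assertion of Lemma~\ref{lem:local}. For the other two, we apply that lemma to suitable cycles.

Given $\vp$, define the \emph{level} of $e\colon u\to v$ to be $\tau(e)=(\vp(u)-\vp(v)-a_0(e))/q_e$. Then $\tau(e)+\tau(\bar e)=r$, and \eqref{eq:glue} implies $f_u\in F_e^{\lceil\tau(e)\rceil}$.

On an ascending path, take $\vp=-\tau h+\mathrm{const}$ with $\tau\in\frac18\bZ$. Its edges have level $\tau$, and their reverses have level $r-\tau$. If $\tau\notin\bZ$, then (O2) forces $f_v=0$ at every interior vertex of the path.

\emph{Step 1: lenses.} A \emph{lens} is a cycle formed by two ascending paths from $u$ to $v$. Let $e,e'$ be its edges with tail $u$, and $c,c'$ its edges with tail $v$. For $1\le j\le r$, the function $\vp=-(j-\frac12)h$ gives
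\[
k\le\dim(F_e^j\cap F_{e'}^j)+\dim(F_c^{k-j}\cap F_{c'}^{k-j})\le(k-j)+j.
\]
Hence $F_e=F_{e'}$ and $F_c=F_{c'}$. The same argument applies to two special edges, given level $j-\frac12$. So all special edges define the same flag at $x$, and the same flag at $y$.

\emph{Step 2: cycles with three corners.} Consider ascending paths from $u\in P$ to $x$ and to $y$ which meet only at $u$, together with a special edge. We claim that the two flags defined by this cycle agree at each of $u,x,y$.

Put $\vp=-\tau(h-h(u))$ on the first path and $\vp=-\tau'(h-h(u))$ on the second. The special edge $x\to y$ has level
\[
\tau^*=(\tau'-\tau)\Bigl(1-\frac{h(u)}Q\Bigr)+\frac13.
\]
The levels of the two edges with tail $u$ are $\tau,\tau'$. At $x$ they are $r-\tau,\tau^*$, and at $y$ they are $r-\tau',r-\tau^*$. For $1\le j\le r$ we make three choices:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|ccc}
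\tau&\tau'&\tau'-\tau+\frac13&z_1&z_2&z_3\\\hline
j-\frac14&j-\frac34&-\frac16&u&x&y\\
r-j+\frac78&r+\frac18&j-\frac5{12}&x&y&u\\
-\frac18&r-j+\frac18&r-j+\frac7{12}&y&u&x
\end{array}
\]
In each row, $\tau^*$ differs from the third entry by at most $kh_0/Q<\frac16$. So both levels at $z_1$ lie in $(j-1,j)$, one level at $z_2$ lies in $(r-j,r-j+1)$, and one level at $z_3$ exceeds $r$. Thus $z_2$ contributes at most $j$ dimensions, while $z_3$ and the interior vertices contribute nothing. If $e,e'$ are the two edges at $z_1$, we get $k\le\dim(F_e^j\cap F_{e'}^j)+j$. This proves the claim.

\emph{Step 3: condition (U2).} Extend two ascending companions to maximal ascending paths. If these meet again, their initial segments form a lens. Otherwise they end at $x$ and $y$, and Step 2 applies. Two descending companions extend to descending paths to $v_1$, and so also give a lens. Special companions were treated in Step 1.

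It remains to compare one special edge with one descending edge at $x$, and likewise at $y$. For this, apply Step 2 to an ascending path from $v_1$ to $x$ and an edge from $v_1$ to $y$.

\emph{Step 4: condition (U3).} We may now use adapted bases. Let $H$ be a lens, and take $\vp=-jh$ with $0\le j\le r$. Since the elements of an adapted basis have distinct orders at each node, $V(\vp,H)$ is the direct sum over $i$ of its subspaces of tuples of the form $(\xi_vf_{v,i})$ with $\xi_v\in\Bbbk$.

For $i\ne j$, such a tuple is supported at the unique local minimum of $(i-j)h$ on $H$. For $i=j$, the summand is one-dimensional if the product of the $\lambda_j(e)$ around $H$ is $1$, and zero otherwise. As $\dim V(\vp,H)\ge k$, the product is $1$.

Lenses generate all cycles of ordinary edges in a block. Indeed, one descending edge at each vertex other than $v_1$ gives a spanning tree, and each further ordinary edge closes a lens with this tree.

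Finally, give two special edges $e,e'\colon x\to y$ the level $j$. The space $F_e^j\oplus F_{\bar e}^{r-j}$ has dimension $k+1$, so the two gluing conditions on it must be proportional. This says that $\lambda_j(e)=\lambda_j(e')$.
\end{proof}

We can now state the result of this section.

\begin{thm}\label{thm:general}
Under the assumption \eqref{eq:large}, the locus $U$ is a nonempty irreducible open subset of $G^r_w(X_0)$, of dimension $\rho-(r+1)(r-2)/2$. Its points are refined, and none of them is smoothable.
\end{thm}

\begin{proof}
Propositions~\ref{prop:suff} and~\ref{prop:nec} give $U=G\cap\cA^\circ$, and Proposition~\ref{prop:dim} gives the dimension. The points of $U$ are refined by (U1).

Consider a cycle which ascends from $v_1$ to $x$, follows a special edge to $y$, and returns directly to $v_1$. Since $h(x)=h(y)$, the contributions of its ordinary edges to $\sum_e\sum_j\alpha_j(e)$ cancel. The special edge contributes $kQ(r/2-1/3)\ne0$. By Lemma~\ref{lem:det}, no point of $U$ is smoothable.
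\end{proof}

This proves Theorem~\ref{thm:A}. Its cases $r=3$ and $r=2$ show that (b) and (c) of Corollary~\ref{cor:tfae} each imply (a). The converse implications are Theorem~\ref{thm:oss}.

\section{Pencils on a cycle of four rational curves}\label{sec:square}

In this section $X_0$ is a cycle of rational curves $Z_v$, $v\in\bZ/4$. We take $r=1$ and $w=(2,0,2,0)$, so that $\rho=5$ and $\Pic^w(X_0)\simeq\mathbb G_m$.

\subsection{Coordinates}
Choose a coordinate $z$ on $Z_v$ such that $Z_v$ meets $Z_{v-1}$ at $0$ and $Z_{v+1}$ at $\infty$. Identify $M_v$ with $\Bbbk[z^{\pm1}]$, so that $H^0(L_v)$ is $\langle z^{-1},1,z\rangle$ for even $v$ and $\langle1\rangle$ for odd $v$.

By \eqref{eq:glue}, the twists of $\cL$ are indexed by the $m\in\bZ^4$ with $\sum m_v=2$. A section of the twist $m$ is a tuple of Laurent polynomials $f_v$ with exponents in $[m_{v-1}-1,m_v]$, such that the coefficient of $z^{m_v}$ in $f_v$ is a prescribed nonzero multiple of the coefficient of $z^{m_v-1}$ in $f_{v+1}$. We write $V(m)$ for the corresponding space $V(\vp)$.

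Exactly ten twists have nonnegative multidegree. They are those for which $(m_v,m_{v+1},m_{v+2},m_{v+3})$ equals, for some $v$, one of
\begin{equation}\label{eq:ten}
(2,1,0,-1),\qquad(1,1,0,0),\qquad(1,0,1,0).
\end{equation}
The first has multidegree zero away from $v$, and we use it as $\vp_v$. Its sections restrict isomorphically onto a space $\langle z^{-1},1,z,z^{-2}+c_vz^2\rangle\subset M_v$ with $c_v\ne0$. By Lemma~\ref{lem:def}, this space contains $V_v$ for every limit linear series.

We identify this space with $\Bbbk^4$, by sending suitable nonzero multiples of the four generators to the basis vectors $\ep_{v-1},\ep_v,\ep_{v+1},\ep_{v+2}$ respectively. The multiples are chosen so that the gluing between $Z_v$ and $Z_{v+1}$ equates the coefficients of $\ep_{v+1}$ when $m_v=1$, and those of $\ep_v$ when $m_v=0$.

For $\xi\in\Bbbk^4$ and $I\subset\bZ/4$, put $\xi_I=\sum_{i\in I}\xi_i\ep_i$. For the three twists \eqref{eq:ten}, the space $V(m)$ consists of the $\xi\in\Bbbk^4$ satisfying, respectively,
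\begin{align*}
(A_v)\quad&\xi\in V_v,\quad\xi_{\{v+2\}}\in V_u\ \text{ for all }u\ne v;\\
(B_v)\quad&\xi_{\{v-1,v,v+1\}}\in V_v,\quad\xi_{\{v+1,v+2\}}\in V_{v+1},\quad\xi_{\{v+2\}}\in V_{v+2},\quad\xi_{\{v+2,v-1\}}\in V_{v-1};\\
(C_v)\quad&\xi_{\{v-1,v,v+1\}}\in V_v,\quad\xi_{\{v+1\}}\in V_{v+1},\quad\xi_{\{v+1,v+2,v-1\}}\in V_{v+2},\quad\xi_{\{v-1\}}\in V_{v-1}.
\end{align*}

\subsection{The dimension of the moduli space}

\begin{prop}\label{prop:bound}
Every fibre of $G^1_w(X_0)\to\Pic^w(X_0)$ has dimension at most $4$.
\end{prop}

\begin{proof}
Each of the systems above must have at least a two-dimensional space of solutions. Put $H_v=\langle\ep_{v-1},\ep_v,\ep_{v+1}\rangle$ and $S=\{v:V_v\not\subset H_v\}$. If $v\in S$, then $(A_v)$ gives $\ep_{v+2}\in V_u$ for all $u\ne v$. If $v\notin S$, we write the equation of $V_v$ in $H_v$ as
\[
\alpha_v\xi_{v-1}+\beta_v\xi_v+\gamma_v\xi_{v+1}=0.
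\]
The systems are invariant under rotation, so there are three cases.

\emph{Case 1: $S$ contains two vertices $v,v'$.} The two other planes equal $\langle\ep_{v+2},\ep_{v'+2}\rangle$. Each of $V_v,V_{v'}$ contains a fixed line, and so moves in a $\bP^2$. The dimension is at most $4$.

\emph{Case 2: $S=\{0\}$.} Here $\gamma_1=\beta_2=\alpha_3=0$, so each of $V_1,V_2,V_3$ moves in a $\bP^1$. Let $\ell$ span the line $V_0\cap H_0$. Given this line, $V_0$ moves in a $\bP^2$. It thus suffices to show that $([\ell],V_1,V_2,V_3)$ moves in dimension at most $2$.

In $(C_0)$ the coordinate $\xi_2$ is free, and a second solution exists only if
\[
\beta_1\ell_1=\beta_3\ell_3=\alpha_2\ell_1+\gamma_2\ell_3=0.
\]
If $\ell_1\ell_3\ne0$, then $[\ell]$ determines all three planes. If exactly one of $\ell_1,\ell_3$ is zero, then $[\ell]$ moves in dimension $1$ and determines two of them. If $\ell_1=\ell_3=0$, then $[\ell]$ is fixed, and $(B_2)$ imposes the nontrivial equation $\alpha_1\alpha_2\beta_3+\beta_1\gamma_2\gamma_3=0$.

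\emph{Case 3: $S=\emptyset$.} Now $(B_v)$ requires that the linear forms
\begin{gather*}
\alpha_v\xi_{v-1}+\beta_v\xi_v+\gamma_v\xi_{v+1},\qquad\beta_{v+1}\xi_{v+1}+\gamma_{v+1}\xi_{v+2},\\
\beta_{v+2}\xi_{v+2},\qquad\alpha_{v-1}\xi_{v+2}+\beta_{v-1}\xi_{v-1}
\end{gather*}
have rank at most $2$. If all $\beta_v$ vanish, then each plane moves in a $\bP^1$ and we are done. If $\beta_0\beta_1\ne0$, then $(B_0)$ gives $\beta_2=\alpha_3=\beta_3=0$ and $(B_1)$ gives $\gamma_2=0$. So $V_2$ and $V_3$ are fixed, and again we are done.

Up to rotation, the remaining possibility is $\beta_0=1$ and $\beta_1=\beta_3=0$. Then $(B_1)$ and $(B_3)$ give
\[
\alpha_1\alpha_0\beta_2+\gamma_1\gamma_2=0,\qquad\alpha_3\alpha_2+\gamma_3\gamma_0\beta_2=0.
\]
These determine $V_1,V_3\in\bP^1$ from $(V_0,V_2)\in\mathbb A^2\times\bP^2$, except when $\alpha_0\beta_2=\gamma_2=0$ or $\alpha_2=\gamma_0\beta_2=0$. The exceptional pairs $(V_0,V_2)$ form a set of dimension $2$, so the total dimension is at most $4$.
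\end{proof}

\subsection{A non-smoothable component}
For $t_0,\dots,t_3\in\Bbbk^\times$, consider the planes
\begin{equation}\label{eq:family}
V_v=\langle\ep_v,\ \ep_{v-1}+t_v\ep_{v+1}\rangle.
\end{equation}
As $\cL$ and $t$ vary, these form an irreducible five-dimensional subvariety of $\cA$.

\begin{prop}\label{prop:family}
Every tuple \eqref{eq:family} is a refined limit linear series. If it is smoothable, then $t_0t_1t_2t_3=1$.
\end{prop}

\begin{proof}
Fix a twist $m$. For $i\in\{0,1\}$, let $\theta^i_v\in V_v$ be the first generator in \eqref{eq:family} if $v\equiv i\pmod2$, and the second otherwise. If $n^i_v\in\{0,1\}$ is the highest exponent of $\theta^i_v$, then the lowest exponent of $\theta^i_{v+1}$ is $n^i_v-1$. Put $\eta^i_v=m_v-n^i_v$, so that $\sum_v\eta^i_v=0$.

Suppose that $\eta^i_{a-1}<0$, that $\eta^i_a=\dots=\eta^i_{a'-1}=0$, and that $\eta^i_{a'}>0$, where $a=a'$ is allowed. Then suitable nonzero multiples of $\theta^i_a,\dots,\theta^i_{a'}$, extended by zero, form an element of $V(m)$. If $\eta^i\ne0$, there is at least one such string. If $\eta^i=0$, then $\eta^{1-i}=\pm(1,-1,1,-1)$ has two. In all cases $\dim V(m)\ge2$. So we have a limit linear series by Lemma~\ref{lem:def}, and the exponents show that it is refined.

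Put $\omega_v=\ep_v\wedge(\ep_{v-1}+t_v\ep_{v+1})\in\det V_v$. For the edge $e\colon v\to v+1$, our normalization of the gluing gives
\[
\delta_e(\omega_v)=(\ep_v+t_{v+1}\ep_{v+2})\wedge t_v\ep_{v+1}=-t_v\,\omega_{v+1}.
\]
The last assertion now follows from Lemma~\ref{lem:det}.
\end{proof}

Propositions~\ref{prop:bound} and~\ref{prop:family} combine to give the following.

\begin{thm}\label{thm:square}
The space $G^1_w(X_0)$ has dimension $\rho=5$. The closure of the family \eqref{eq:family} is one of its irreducible components, and its general point is not smoothable.
\end{thm}

\subsection{Linked Grassmannians}
We recall the definitions of \cite[Section~2]{HZ1}. A finite set $\Sigma$ of homothety classes of lattices is \emph{convex} if it contains the class of the intersection of any two representatives. The \emph{linked Grassmannian} $LG_2(\Sigma)$ is the projective $R$-scheme parametrizing rank two subbundles of these lattices which are compatible with all inclusions $\pi^c\Lambda\subset\Lambda'$. Its generic fibre is an ordinary Grassmannian.

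Lift $\cL$ to a line bundle $\widetilde\cL$ on $X$, and put $\Lambda_\vp=H^0(X,\widetilde\cL(\sum\vp(v)Z_v))$. These are lattices in a four-dimensional space. Let $\Sigma$ be the set of classes of the $\Lambda_\vp$ for the ten twists \eqref{eq:ten}.

\begin{cor}\label{cor:LG}
The configuration $\Sigma$ is convex, and $LG_2(\Sigma)$ is not flat over $R$.
\end{cor}

\begin{proof}
We have $\Lambda_\vp\cap\Lambda_\psi=\Lambda_{\min(\vp,\psi)}$. Removing the vertical fixed part of this linear system does not change the lattice, and produces a twist of nonnegative multidegree. So $\Sigma$ is convex.

For each of the ten twists, $H^0(\cL_\vp)$ has dimension $4$, and hence equals $\Lambda_\vp/\pi\Lambda_\vp$. No component of $X_0$ lies in its base locus. Thus $\pi^c\Lambda_\vp\subset\Lambda_\psi$ holds exactly when $\vp-c\le\psi$, and such an inclusion reduces to a twisting map.

Take a series \eqref{eq:family} for which $t_0t_2$, $t_1t_3$ and $t_0t_1t_2t_3$ all differ from $1$. The systems $(A_v)$, $(B_v)$ and $(C_v)$ then have exactly two-dimensional spaces of solutions. Twisting maps carry $V(\vp)$ into $V(\psi)$, so the ten planes $V(\vp)$ form a point of the special fibre of $LG_2(\Sigma)$.

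If $LG_2(\Sigma)$ were flat, this point would lift to a point over some finite extension $R'$. The generic fibre of the lift would be a pencil $W$ whose limit on $Z_v$ is the restriction of $V(\vp_v)$, that is, $V_v$. This contradicts Proposition~\ref{prop:family}.
\end{proof}

\end{document}
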